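\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\y}{\overline{y}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pfaff}{pfaff}
\DeclareMathOperator{\chr}{char}

\title[Elementary Debordering in Determinantal and Pfaffian Ideals]{An Elementary Proof of Debordering in Determinantal and Pfaffian Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero polynomial of degree $d$ in the ideal generated by the $r\times r$ minors of an $n\times m$ matrix of variables.
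Andrews and Forbes (STOC 2022) showed that a small depth-three $f$-oracle circuit approximates the determinant of order $\Theta(r^{1/3})$.
Dey and Guo (ITCS 2026) made the computation exact, in size $\poly(n,m,d)$, over large fields of characteristic zero or greater than $d$.
Both papers also treat Pfaffian ideals.

We give a proof of the theorem of Dey and Guo that takes about a page.
It yields smaller circuits and removes the assumption that the field is large.
The Pfaffian theorem follows by a single substitution.

The proof consists of a hybrid argument on the rank, one matrix identity, and interpolation.
It uses neither the straightening law nor the isolation lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lower bound for a polynomial ideal is a lower bound for all of its nonzero members at once.
Such bounds are needed to analyze hitting set generators and algebraic proof systems; see the survey~\cite{Gro20}.
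One way to obtain them is through a \emph{closure result}, which uses an arbitrary nonzero member of the ideal to compute one fixed polynomial that is known or believed to be hard.

\subsubsection*{Principal ideals.}

The members of a principal ideal are the multiples of its generator, so here closure results are theorems about factoring.
Kaltofen~\cite{Kal89} showed that factors of a polynomial $f$ have circuits of size polynomial in the circuit size and the degree of $f$.
B\"urgisser~\cite{Bur04} replaced the degree of $f$ by that of the factor, at the price of computing the factor only approximately, in the sense of border complexity.
Bhattacharjee et al.~\cite{BKRRSS25} extended Kaltofen's theorem to formulas and constant-depth circuits.
All three statements are for characteristic zero.

\subsubsection*{Non-principal ideals.}

Write $I^{\det}_{n,m,r}$ for the ideal generated by the $r\times r$ minors of an $n\times m$ matrix of variables.
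Grochow proposed the following closure result, which we state in the constant-depth form used in~\cite{DG26}.

\begin{conj}[{\cite[Conjecture~6.3]{Gro20}}]\label{conj:grochow}
Given oracle gates for any nonzero $f\in I^{\det}_{n,n,n/2}$, a determinant of order $n^{\Theta(1)}$ can be computed in constant depth and size $\poly(n)$.
\end{conj}

Andrews and Forbes~\cite[Theorem~1.1]{AF22} proved the approximate version.
In characteristic zero, for every nonzero $f\in I^{\det}_{n,m,r}$, they approximate the determinant of order $\Theta(r^{1/3})$ by a depth-three $f$-oracle circuit of size $O(n^2m^2)$.

\subsubsection*{Exact computation.}

Dey and Guo~\cite{DG26} debordered this result: over a large enough field, size $\poly(n,m,\deg(f))$ suffices for exact computation in depth three.
To our knowledge, theirs is the only proof in the literature.
Like~\cite{AF22}, it expands $f$ in the basis of standard bideterminants given by the straightening law, and follows the terms through a sequence of row and column operations.
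It then separates the useful terms from the others and selects one of them with the isolation lemma.
For Pfaffians, the argument is repeated with a second straightening law.
Since the conclusion mentions none of this structure, one may ask the following.

\begin{question}\label{question:main}
Can the theorems of Dey and Guo be proved directly from the fact that $f$ vanishes on matrices of low rank?
\end{question}

\subsection{Main Results}

We show that they can.
The next two statements are the main theorems of~\cite{DG26}, with the hypothesis that $\F$ is sufficiently large deleted.

\begin{thrm}[Informal version of Theorem~\ref{thrm:abp} and Corollary~\ref{cor:det}]\label{thrm:main}
Let $f\in I^{\det}_{n,m,r}$ be nonzero of degree $d$, over a field $\F$ of characteristic zero or greater than $d$.
For some $t=\Theta(r^{1/3})$, the $t\times t$ determinant is computed exactly by a depth-three $f$-oracle circuit of size $O(nmd^2t^2)$.
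\end{thrm}

\begin{thrm}[Informal version of Theorem~\ref{thrm:abp-pfaff} and Corollary~\ref{cor:pfaff}]\label{thrm:main-pfaff}
Let $f$ be a nonzero polynomial of degree $d$ in the ideal generated by the principal $2r\times 2r$ Pfaffians of a $2n\times 2n$ skew-symmetric matrix of variables, over a field $\F$ of characteristic zero or greater than $d$.
For some even $t=\Theta(r^{1/3})$, the $t\times t$ Pfaffian is computed exactly by a depth-three $f$-oracle circuit of size $O(n^2d^2t^2)$.
\end{thrm}

The formal theorems in~\cite[Sections~3.3 and~4.3]{DG26} are more general.
They compute any $\ell$-variate polynomial $g$ that has an algebraic branching program with at most $r$ vertices, and in characteristic $p>0$ they compute $g^{p^j}$ for some $j\le\lfloor\log_p d\rfloor$.
We prove these statements in full, with the following bounds.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcc}
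\hline
Ideal & Parameter & \cite{DG26} & This paper\\
\hline
Determinantal & circuit size & $O(nmd^4\ell r(n^3+m^3))$ & $O(nmd^2\ell)$\\
 & field size assumed & $\Omega(d^3(n^3+m^3))$ & $\ge d+1$\\
Pfaffian & circuit size & $O(n^5d^4\ell r)$ & $O(n^2d^2\ell)$\\
 & field size assumed & $\Omega(d^3n^3)$ & $\ge d+1$\\
\hline
\end{tabular}
\end{center}

A field of characteristic zero or greater than $d$ has at least $d+1$ elements, which is why Theorems~\ref{thrm:main} and~\ref{thrm:main-pfaff} need no assumption on $|\F|$.
Our proofs of the general statements are self-contained.
To specialize them we quote, as~\cite{AF22,DG26} do, the classical branching programs for the determinant and the Pfaffian.

\subsection{Proof Overview}

Let $k$ be the largest rank in which $f$ vanishes identically, so that $k\ge r-1$.
Take a generic matrix $UV$ of rank $k$ and add $z$ times a generic matrix $uv$ of rank one.
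The value of $f$ is zero at $z=0$ but not at $z=1$, so
\[
  f(UV+z\,uv)=z^e h
\]
for some $e\ge1$ and some polynomial $h$ that is not divisible by $z$.
This is all that we need to know about $f$.

We would like to substitute the target polynomial $g$ for $z$.
However, in a depth-three circuit the inputs to $f$ must have degree at most one.
We therefore also perturb $U$ and $V$, using the branching program, so that their product contains a term that cancels $g$.
The perturbation is scaled by a variable $\e$ and starts from a point where $h\neq0$, so to lowest order $h$ is a nonzero constant.
What remains is a power $(\delta+\e^Dg)^e$, where $\delta$ is one more variable, and interpolation recovers $g$ from its binomial expansion.
No large exponents are ever introduced, so there is nothing for the isolation lemma to do.

The individual devices are known.
The choice of $k$ is a hybrid argument in the style of~\cite{NW94,KI04}, applied to the generator $(U,V)\mapsto UV$ of~\cite{AF22}.
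Moving to a point where a cofactor does not vanish is a routine step in factoring~\cite{Kal89,Bur04}, although we invoke no factoring theorem.
Our matrix identity is a factored form of Valiant's simulation of branching programs by determinants~\cite{Val79}.
Reading off $g$, or $g^{p^j}$, from a binomial expansion is taken from~\cite{AF22}, and doing so exactly by interpolation is taken from~\cite{DG26}.
Our contribution is the observation that the factorization above can replace the extraction of a canonical bideterminant, which is the bulk of both earlier proofs.
We neither use nor reprove that intermediate result.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\F$ is a field and $\y=(y_1,\dots,y_\ell)$ is a tuple of $\ell\ge1$ variables.
A polynomial in $\F[\y]$ is \emph{affine} if its degree is at most one, and a matrix is affine if its entries are.

\begin{defn}[Oracle circuit]
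An \emph{$f$-oracle circuit} is an algebraic circuit that may also contain gates applying the polynomial $f$ to their inputs.
Fan-in is unbounded, wires may carry scalars at no cost, and the size counts gates and wires.
\end{defn}

\begin{defn}[Algebraic branching program]
An \emph{algebraic branching program} (ABP) is a directed graph whose vertices are divided into $D\ge2$ layers, with each edge going from one layer to the next and labeled by an affine polynomial.
The first layer is a single \emph{source} and the last is a single \emph{sink}.
The \emph{weight} of a path is the product of its labels, and the ABP computes the total weight of the paths from source to sink.\footnote{The definition in~\cite{DG26} also allows one layer. Such a program computes the constant $1$, for which no oracle is needed.}
\end{defn}

\begin{thrm}[{\cite[Theorem~2]{MV97}, \cite[Theorem~12]{MSV04}}]\label{thrm:mv}
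There is an absolute constant $C$ such that, over every field, the determinant of a $t\times t$ matrix of variables has an ABP with at most $Ct^3$ vertices.
For even $t$, so does the Pfaffian of a $t\times t$ skew-symmetric matrix of variables.
\end{thrm}

\subsection{Determinantal and Pfaffian Ideals}

\begin{defn}[Vanishing in rank $k$]
Let $X$ be an $n\times m$ matrix of variables.
A polynomial $f\in\F[X]$ \emph{vanishes in rank $k$} if $f(UV)$ is the zero polynomial, where $U$ and $V$ are $n\times k$ and $k\times m$ matrices of new variables.
\end{defn}

Over the field of rational functions in these variables, $UV$ has rank at most $k$, so its minors of order $k+1$ are zero.
Hence every $f\in I^{\det}_{n,m,r}$ vanishes in rank $r-1$.

Skew-symmetric matrices are always taken to have zero diagonal.
For a $2n\times2n$ skew-symmetric matrix of variables, $I^{\pfaff}_{2n,2r}$ denotes the ideal generated by the Pfaffians of its principal $2r\times2r$ submatrices.
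We will use the identity $\pfaff(M)^2=\det(M)$ for skew-symmetric $M$.

\subsection{Interpolation}

\begin{lem}\label{lem:interpolation}
Let $S\subseteq\F$ have $d+1$ elements.
Let $P$ be a polynomial in $s$ variables, with coefficients in $\F$ or $\F[\y]$, of degree at most $d$ in each of these $s$ variables.
Then every coefficient of $P$ is an $\F$-linear combination of the values of $P$ on $S^s$.
In particular, if $P\neq0$, then one of these values is nonzero.
\end{lem}

\begin{proof}
Apply the Lagrange interpolation formula to each variable in turn.
\end{proof}

\section{Determinantal Ideals}\label{sec:det}

In this section, $X$ is an $n\times m$ matrix of variables and $f\in\F[X]$ is a nonzero polynomial of degree at most $d$ that vanishes in rank $r-1$.
We assume that $|\F|>d$.

\subsection{Increasing the Rank by One}

\begin{lem}\label{lem:hybrid}
There are integers $k\ge r-1$ and $1\le e\le d$ and a polynomial $h$ over $\F$ such that
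\begin{equation}\label{eq:hybrid}
  f(UV+z\,uv)=z^e\,h(U,V,u,v,z),
\end{equation}
where $z$ is a variable and $U,V,u,v$ are matrices of variables of sizes $n\times k$, $k\times m$, $n\times1$, $1\times m$.
Moreover, $h(U_0,V_0,u_0,v_0,0)\neq0$ for some matrices $U_0,V_0,u_0,v_0$ over $\F$.
\end{lem}

\begin{proof}
If $k\ge m$, then $UV$ can be specialized to $X$, so $f$ does not vanish in rank $k$.
Hence there is a largest $k$ such that $f$ vanishes in rank $k$, and $k\ge r-1$.

For this $k$, put $F=f(UV+z\,uv)$.
Then $F|_{z=0}=0$.
On the other hand $F|_{z=1}\neq0$, because
\[
  UV+uv=\begin{pmatrix}U&u\end{pmatrix}\begin{pmatrix}V\\ v\end{pmatrix}
\]
and $f$ does not vanish in rank $k+1$.
Thus $F=z^eh$ with $e\ge1$ and $h|_{z=0}\ne0$.

The entries of $UV+z\,uv$ are multilinear, so $F$ has degree at most $d$ in each variable.
Therefore $e\le d$, and by Lemma~\ref{lem:interpolation} the polynomial $h|_{z=0}$ is nonzero at some point over $\F$.
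\end{proof}

\subsection{Substituting an Algebraic Branching Program}

\begin{lem}\label{lem:substitution}
Let $g\in\F[\y]$ have an ABP with $D$ layers and at most $r$ vertices, and let $\delta,\e$ be new variables.
There are matrices $A,B\in\F^{n\times m}$, an affine matrix $L\in\F[\y]^{n\times m}$, and an integer $1\le e\le d$ such that
\begin{equation}\label{eq:key}
  f(A+\delta B+\e L)=(\delta+\e^Dg)^e\,H(\y,\delta,\e),
\end{equation}
where $H$ is a polynomial and $H(\y,0,0)$ is a nonzero constant $c\in\F$.
\end{lem}

\begin{proof}
Take $k,e,h,U_0,V_0,u_0,v_0$ from Lemma~\ref{lem:hybrid}.
The ABP has at most $r-1\le k$ vertices other than the source; give them distinct indices in $\{1,\dots,k\}$.
Let the $1\times k$ vector $a$ hold the labels of the edges leaving the source, and let the $k\times k$ matrix $W$ hold the labels of the remaining edges, with zeros in all unused positions.
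Let $b$ be the $k\times1$ indicator vector of the sink.

The product $aW^ib$ is the total weight of the source-to-sink paths with $i+1$ edges.
It equals $g$ for $i=D-2$ and $0$ otherwise.
Since the graph is acyclic, $W$ is nilpotent.
Hence $N=I-\e W$ has the polynomial inverse $\sum_{i\ge0}\e^iW^i$, and $aN^{-1}b=\e^{D-2}g$.

Now set
\[
  \widetilde U=U_0N-\e\,u_0a,\qquad \widetilde V=V_0+\e\,N^{-1}b\,v_0 .
\]
Multiplying out gives
\[
  \widetilde U\widetilde V
  =\underbrace{U_0V_0}_{A}
  +\e\,\underbrace{(U_0b\,v_0-u_0aV_0-U_0WV_0)}_{L}
  -\e^Dg\,\underbrace{u_0v_0}_{B}.
\]
The matrix $L$ is affine, and $\widetilde U\widetilde V+(\delta+\e^Dg)\,u_0v_0=A+\delta B+\e L$.
So~\eqref{eq:hybrid} yields~\eqref{eq:key} with
\[
  H=h\bigl(\widetilde U,\widetilde V,u_0,v_0,\delta+\e^Dg\bigr).
\]
At $\delta=\e=0$ this is the nonzero constant $h(U_0,V_0,u_0,v_0,0)$.
\end{proof}

\subsection{Computing the Determinant}

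\begin{thrm}\label{thrm:abp}
Let $f\in\F[X]$ be a nonzero polynomial of degree at most $d$ that lies in $I^{\det}_{n,m,r}$ or, more generally, vanishes in rank $r-1$.
Let $g\in\F[y_1,\dots,y_\ell]$ have an ABP with at most $r$ vertices, and let $S\subseteq\F$ have $d+1$ elements.
Then there are matrices $A,B\in\F^{n\times m}$, an affine matrix $L$, and scalars $c_{\alpha,\beta}\in\F$ such that
\begin{equation}\label{eq:circuit}
  g^q=\sum_{\alpha,\beta\in S}c_{\alpha,\beta}\,f(A+\alpha B+\beta L),
\end{equation}
where
\begin{itemize}
  \item $q=1$ if $\chr(\F)=0$, and
  \item $q=p^j$ for some $0\le j\le\lfloor\log_pd\rfloor$ if $\chr(\F)=p>0$.
\end{itemize}
In particular, $g^q$ has a depth-three $f$-oracle circuit over $\F$ of size $O(nmd^2\ell)$ with an addition gate at the top.
\end{thrm}

\begin{proof}
Apply Lemma~\ref{lem:substitution} and put $P=f(A+\delta B+\e L)$, viewed as a polynomial in $\delta,\e$ over $\F[\y]$.
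Let $q=1$ in characteristic zero, and let $q$ be the largest power of $p$ dividing $e$ in characteristic $p$.
In both cases $q\le e\le d$ and $(1+x)^e=(1+x^q)^{e/q}$ in $\F[x]$, so $\binom eq=e/q\neq0$ in $\F$.

Grade $\F[\y][\delta,\e]$ by giving $\delta$ degree $D$, $\e$ degree $1$, and $\y$ degree $0$.
Then $(\delta+\e^Dg)^e$ is homogeneous of degree $De$, and every term of $H-c$ has positive degree.
By~\eqref{eq:key}, the component of $P$ of degree $De$ is $c\,(\delta+\e^Dg)^e$.
Hence the coefficient of $\delta^{e-q}\e^{Dq}$ in $P$ is $c\binom eq g^q$.

In the ordinary sense, $P$ has degree at most $d$ in each of $\delta$ and $\e$.
By Lemma~\ref{lem:interpolation}, this coefficient is an $\F$-linear combination of the values of $P$ on $S^2$.
Dividing by $c\binom eq$ gives~\eqref{eq:circuit}.

The right side of~\eqref{eq:circuit} is an addition gate above $(d+1)^2$ oracle gates.
Each oracle gate has $nm$ inputs, and each input is an addition gate connected to $1,y_1,\dots,y_\ell$.
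This gives the depth and size.
\end{proof}

\begin{cor}\label{cor:det}
Let $f\in I^{\det}_{n,m,r}$ be nonzero of degree $d<|\F|$, and let $Y$ be a $t\times t$ matrix of variables with $Ct^3\le r$.
Then $\det(Y)^q$ has a depth-three $f$-oracle circuit of size $O(nmd^2t^2)$, for some $q$ as in Theorem~\ref{thrm:abp}.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thrm:mv} and~\ref{thrm:abp}, with $\ell=t^2$.
\end{proof}

If the characteristic is zero or greater than $d$, then $|\F|>d$ and $q=1$.
Taking $t=\lfloor(r/C)^{1/3}\rfloor$ proves Theorem~\ref{thrm:main}.
(For $r<C$, take $t=1$, which needs no oracle.)

\begin{remark}\label{rem:border}
Lemma~\ref{lem:substitution} also gives the approximate theorem of Andrews and Forbes.
Substituting $(\e^{2D-1},\e^2)$ for $(\delta,\e)$ in~\eqref{eq:key}, we get
\[
  f(A+\e^{2D-1}B+\e^2L)=c\,\e^{(2D-1)e}\bigl(1+e\,\e\,g+O(\e^2)\bigr).
\]
In characteristic zero, rescaling and subtracting a constant over $\F(\e)$ leaves $g+O(\e)$.
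This circuit has one oracle gate and size $O(nm\ell)$, whatever the degree of $f$.
\end{remark}

\section{Pfaffian Ideals}\label{sec:pfaff}

Because Theorem~\ref{thrm:abp} asks only for vanishing in low rank, the Pfaffian case reduces to it.

\begin{thrm}\label{thrm:abp-pfaff}
Let $f\in I^{\pfaff}_{2n,2r}$ be nonzero of degree $d<|\F|$, and let $g\in\F[y_1,\dots,y_\ell]$ have an ABP with at most $r$ vertices.
Then, for some $q$ as in Theorem~\ref{thrm:abp}, $g^q$ has a depth-three $f$-oracle circuit over $\F$ of size $O(n^2d^2\ell)$ with an addition gate at the top.
\end{thrm}

\begin{proof}
Let $Z$ be a $2n\times2n$ matrix of independent variables and put $\widetilde f(Z)=f(Z-Z^\top)$.
This polynomial has degree at most $d$.
It is nonzero, since setting the entries of $Z$ on and below the diagonal to zero gives back $f$.

If $U$ and $V$ are matrices of variables with inner dimension $r-1$, then $UV-(UV)^\top$ has rank at most $2r-2$.
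Its principal $2r\times2r$ submatrices have determinant zero, and hence Pfaffian zero.
So $\widetilde f$ vanishes in rank $r-1$.

Apply Theorem~\ref{thrm:abp} to $\widetilde f$.
In~\eqref{eq:circuit}, each value of $\widetilde f$ at an affine matrix $M$ is the value of $f$ at the affine matrix $M-M^\top$, which gives the required circuit.
\end{proof}

\begin{cor}\label{cor:pfaff}
Let $f\in I^{\pfaff}_{2n,2r}$ be nonzero of degree $d<|\F|$, and let $Y$ be a $t\times t$ skew-symmetric matrix of variables with $t$ even and $Ct^3\le r$.
Then $\pfaff(Y)^q$ has a depth-three $f$-oracle circuit of size $O(n^2d^2t^2)$, for some $q$ as in Theorem~\ref{thrm:abp}.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thrm:mv} and~\ref{thrm:abp-pfaff}, with $\ell=\binom t2$.
\end{proof}

Theorem~\ref{thrm:main-pfaff} follows on taking the largest admissible $t$, or $t=2$ if $r<8C$.

\begin{remark}\label{rem:symmetric}
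Dey and Guo~\cite[Section~5]{DG26} expect an analogue for symmetric matrices, and the same reduction supplies one when $\chr(\F)\ne2$.
Let $f$ be nonzero of degree $d<|\F|$ in the ideal generated by the minors of order $2r-1$ of a symmetric $n\times n$ matrix of variables $X$.
Then $f(Z+Z^\top)$ is nonzero, as one sees by taking $Z=X/2$.
It vanishes in rank $r-1$, because $UV+(UV)^\top$ has rank at most $2r-2$.
Hence the conclusion of Theorem~\ref{thrm:abp-pfaff} holds for this $f$ as well.
\end{remark}

\section{Conclusions and Open Questions}

The exact closure results for determinantal and Pfaffian ideals both follow from the factorization~\eqref{eq:hybrid}, which uses only that $f$ is nonzero and vanishes in low rank.
We mention three questions that our argument does not settle.

\begin{enumerate}
\item Exact computation uses $(d+1)^2$ oracle gates here, while approximate computation uses one (Remark~\ref{rem:border}).
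How many are needed?
Conjecture~\ref{conj:grochow} asks for a bound that does not depend on $d$.

\item In characteristic $p$, the exponent $q$ cannot be dropped from~\eqref{eq:circuit}: if $f$ is the $p$-th power of an $r\times r$ minor, then the right side lies in $\F[y_1^p,\dots,y_\ell^p]$.
What can be done if one is given a circuit for $f$ instead of an oracle?

\item The exponent $1/3$ enters only through Theorem~\ref{thrm:mv}.
Can depth-three $f$-oracle circuits of polynomial size compute determinants of order $\Omega(r)$?
\end{enumerate}

\begin{thebibliography}{BKRRSS25}

\bibitem[AF22]{AF22}
R.~Andrews and M.~A. Forbes.
Ideals, determinants, and straightening: Proving and using lower bounds for polynomial ideals.
In \emph{Proceedings of the 54th Annual ACM Symposium on Theory of Computing}, pages 389--402, 2022.
arXiv:2112.00792.

\bibitem[BKRRSS25]{BKRRSS25}
S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf.
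Closure under factorization from a result of Furstenberg.
arXiv:2506.23214, 2025.

\bibitem[B\"ur04]{Bur04}
P.~B\"urgisser.
The complexity of factors of multivariate polynomials.
\emph{Foundations of Computational Mathematics}, 4(4):369--396, 2004.

\bibitem[DG26]{DG26}
A.~Dey and Z.~Guo.
Debordering closure results in determinantal and Pfaffian ideals.
In \emph{Innovations in Theoretical Computer Science (ITCS 2026)}, LIPIcs 362, article 49, 2026.
Section numbers refer to the full version, arXiv:2511.16492.

\bibitem[Gro20]{Gro20}
J.~A. Grochow.
Complexity in ideals of polynomials: Questions on algebraic complexity of circuits and proofs.
\emph{Bulletin of the EATCS}, 131, 2020.

\bibitem[Kal89]{Kal89}
E.~Kaltofen.
Factorization of polynomials given by straight-line programs.
In \emph{Randomness and Computation}, Advances in Computing Research 5, pages 375--412, 1989.

\bibitem[KI04]{KI04}
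V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Computational Complexity}, 13(1--2):1--46, 2004.

\bibitem[MSV04]{MSV04}
M.~Mahajan, P.~R. Subramanya, and V.~Vinay.
The combinatorial approach yields an NC algorithm for computing Pfaffians.
\emph{Discrete Applied Mathematics}, 143(1--3):1--16, 2004.

\bibitem[MV97]{MV97}
M.~Mahajan and V.~Vinay.
Determinant: Combinatorics, algorithms, and complexity.
\emph{Chicago Journal of Theoretical Computer Science}, article 5, 1997.

\bibitem[NW94]{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{Journal of Computer and System Sciences}, 49(2):149--167, 1994.

\bibitem[Val79]{Val79}
L.~G. Valiant.
Completeness classes in algebra.
In \emph{Proceedings of the 11th Annual ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\end{thebibliography}

\end{document}
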